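\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathscr W}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}
\newtheorem*{cor}{Corollary}

\title[Monodromy of generic stabilizers]{Monodromy and component groups of generic stabilizers in arbitrary representations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex linear algebraic group, reductive or not, and let $V$ be any finite-dimensional $G$-module. The stabilizers of general vectors of $V$ form a family with a finite monodromy group, which is the Weyl group when $V$ is the adjoint module of a semisimple group. We show that the non-abelian composition factors of such monodromy groups are exactly those of Weyl groups: the alternating groups, $PSp_4(3)$, $Sp_6(2)$ and $\Omega_8^+(2)$. For the component group of a generic stabilizer, the only possible non-abelian factor is $\Alt_5$. It follows that the $p$-torsion of a $g$-dimensional abelian variety with full symplectic monodromy can be a generic stabilizer for only six pairs $(g,p)$, all of which arise in Vinberg theory.
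\end{abstract}

\maketitle

\section{Introduction.}

Algebraic groups are linear, modules have finite dimension, and we work over $\C$ unless another field is named.

\subsection{The aim of the paper.}\label{aim}

Let $G$ be a connected algebraic group and $V$ a $G$-module. We assume neither that $G$ is reductive nor that $V$ is irreducible. By a theorem of Richardson \cite{Ri}, the Levi subgroups of the stabilizers $G_v$ are all conjugate to one group $L$ when $v$ lies in a suitable dense open subset $V_0$ of $V$. This gives two finite groups. One is the component group $\pi_0(G_v)=L/L^0$. The other is the \emph{monodromy group}. A loop in $V_0$ produces an automorphism of $L$, defined up to conjugation by $L^0$, and the classes so obtained form a finite group (an algebraic definition is given in subsection \ref{mon}). For the adjoint module of a semisimple group this is the Weyl group. When the stabilizers are finite, it is the Galois group of the field of definition of the points of the generic stabilizer.

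The problem we solve is to find which finite simple groups can be composition factors of these two groups, as $G$ and $V$ vary without restriction.

This matters in arithmetic invariant theory. There one studies the $n$-Selmer groups of a family of abelian varieties $A$ by finding a module whose generic stabilizer is $A[n]$, see \cite{BG}. Gross observed that almost all known examples come from graded Lie algebras, and the only exception recorded in \cite{LR} is the module of pairs of quadratic forms. One would like to know whether some other module, perhaps reducible or for a non-reductive group, could do much more. For instance, could it reach the $3$-torsion of general hyperelliptic curves of genus $3$, or the $2$-torsion of general curves of genus $4$? We show that it cannot.

Generic stabilizers have been classified for irreducible modules of semisimple groups by \'Elashvili \cite{E2} and A.~M.~Popov \cite{Po}. Guralnick and Lawther \cite{GL} treat simple groups acting on irreducible modules and their Grassmannians, in all characteristics. For reducible modules, the Lie algebra of the generic stabilizer is known when $G$ is simple \cite{E1} and in some further cases \cite{Il}. For modules coming from graded Lie algebras, the monodromy is governed by Vinberg's little Weyl groups \cite{Vi}. There is no classification for arbitrary modules, and to our knowledge no restriction on either finite group was known in that generality.

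\subsection{The method.}

We do not attempt a classification. We isolate a property of algebraic groups over function fields which survives the passage to a generic stabilizer, and we argue by induction on $\dim V$. Let $\W$ be the set of simple groups
$$\Alt_n\ (n\ge5),\qquad PSp_4(3),\qquad Sp_6(2),\qquad \Omega_8^+(2).$$
These are the non-abelian composition factors of the Weyl groups. Every finite group embeds in some $\Alt_n$, so the induction must never replace a monodromy group by an arbitrary subgroup.

\begin{itemize}
\item In subsections \ref{mon}--\ref{small} we define the monodromy group $M(S)$ of a group $S$ over a function field, and the class of \emph{admissible} groups. This class is stable under normal subgroups, quotients and extensions.

\item In subsections \ref{scalars}--\ref{pencils} we treat modules which have a linear section, namely some modules coming from graded Lie algebras, and pencils of matrices.

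\item In subsections \ref{tables} and \ref{simple} we treat simple groups acting on Grassmannians. Here we rely on the tables of \cite{GL}, so the proof is not free of classification.

\item In subsections \ref{tensors}--\ref{square} we treat two kinds of tensor products, by comparing fixed spaces with conjugacy classes. This way of counting goes back to Andreev and V.~L.~Popov \cite{AP}. The stabilizers concerned were found in \cite{E2} and \cite{Po}, and inequalities like that of Lemma \ref{classes} are used in \cite{BGS}. We give short direct proofs.

\item In subsections \ref{reduction} and \ref{irreducible} we carry out the induction. Taking successive stabilizers and using castling are classical devices \cite{E2}, \cite{SK}. What is needed in addition is that the monodromy group changes only through normal subgroups and quotients, although the intermediate groups are disconnected, non-reductive and twisted. We obtain the main result (subsections \ref{main} and \ref{sharp}).
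\begin{thm}
Let $G$ be a connected algebraic group and $V$ any $G$-module.
\begin{enumerate}
\item[(i)] Every non-abelian composition factor of the monodromy group of the generic stabilizer belongs to $\W$.
\item[(ii)] Every non-abelian composition factor of the component group of the generic stabilizer is isomorphic to $\Alt_5$.
\end{enumerate}
All these factors occur.
\end{thm}
The application to abelian varieties is in subsection \ref{abelian}.
\end{itemize}

\section{Notation.}

\subsection{General notation.}

By a field we mean a finitely generated extension $E$ of $\C$. We write $\overline E$ for an algebraic closure and $\Gamma_E=\Gal(\overline E/E)$. For a group $S$ over $E$, we denote by $S^0$ its identity component, by $R_u(S)$ its unipotent radical, and by $\pi_0(S)$ the finite group of components of $S_{\overline E}$. We set $S^{red}=S/R_u(S)$, so that $\pi_0(S^{red})=\pi_0(S)$. Reductive groups need not be connected. A group over $E$ is \emph{constant} if it is the base change of a complex group.

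For a finite group $\Gamma$, let $\cf(\Gamma)$ be the set of isomorphism classes of its non-abelian composition factors. If $N$ is normal in $\Gamma$, then $\cf(\Gamma)=\cf(N)\cup\cf(\Gamma/N)$. The condition $\cf(\Gamma)\subset\{\Alt_5\}$ is inherited by all subgroups, since proper subgroups of $\Alt_5$ are solvable.

We use two standard rigidity properties of reductive groups.
\begin{enumerate}
\item[(R1)] A reductive group over $\overline E$ is the base change of a complex reductive group, unique up to isomorphism \cite{Ma}, \cite{Ri}.
\item[(R2)] For complex reductive groups $L'$ and $L$, the homomorphisms $L'\to L$ form a smooth scheme whose connected components are the orbits of $L^0$ under conjugation \cite{Br}.
\end{enumerate}
By (R2), $\Aut(L)$ is a group scheme whose identity component is the group $\Int(L^0)$ of conjugations by elements of $L^0$. We put $\pi_0\Aut(L)=\Aut(L)/\Int(L^0)$. By (R1) and (R2), every reductive subgroup of $L_{\overline E}$ is conjugate to one defined over $\C$. In particular every normal subgroup of $L_{\overline E}$ is defined over $\C$.

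\subsection{Generic stabilizers.}\label{gen}

Let a group $K$ over $E$ act on a geometrically irreducible $E$-variety $X$. The \emph{generic stabilizer} $\St(K,X)$ is the stabilizer of the generic point of $X$. It is a group over the function field $E(X)$. Suppose that $X\dashrightarrow Y$ is a dominant equivariant map whose generic fibre $F$ is geometrically irreducible. Then $E(X)=E(Y)(F)$ and
\begin{equation}\label{trans}
\St(K,X)=\St(\St(K,Y),F).
\end{equation}

When $E=\C$, the complex group which (R1) attaches to $\St(K,X)^{red}$ is isomorphic to a Levi subgroup of $K_x$ for general $x\in X$. If it is not trivial, there is therefore a prime $p$ such that every general point of $X$ is fixed by an element of order $p$.

\section{The monodromy group.}

\subsection{Definition and base change.}\label{mon}

Let $S$ be a group over $E$. Choose a complex reductive group $L$ and an isomorphism $\varphi:L_{\overline E}\to S^{red}_{\overline E}$. For $\gamma\in\Gamma_E$, let $\rho_S(\gamma)\in\pi_0\Aut(L)$ be the class of $\varphi^{-1}\circ{}^\gamma\varphi$. The components of $\Aut(L)$ are defined over $\C$, so $\rho_S$ is a homomorphism. Its image is finite because $\varphi$ is defined over a finite extension of $E$. Another choice of $\varphi$ replaces $\rho_S$ by a conjugate.

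The \emph{monodromy group} $M(S)$ is the image of $\rho_S$. We denote by $E_S$ the fixed field of $\ker\rho_S$, so that $M(S)=\Gal(E_S/E)$. The action of $\Gamma_E$ on $\pi_0(S)$ factors through $M(S)$. If $S$ is finite, $M(S)$ is the image of $\Gamma_E$ in $\Aut(S(\overline E))$. The monodromy group of subsection \ref{aim} is $M(\St(G,V))$.

\begin{lm}
\begin{enumerate}
\item[(i)] Let $E'/E$ be an extension and $E_1$ the algebraic closure of $E$ in $E'$. If $E_1=E$, then $M(S_{E'})=M(S)$. If $E_1/E$ is Galois, then $M(S_{E'})$ is normal in $M(S)$ and $M(S)/M(S_{E'})$ is a quotient of $\Gal(E_1/E)$.
\item[(ii)] If $S^{red}_{E'}$ is constant, then $E_S$ embeds in $E'$ over $E$.
\item[(iii)] There is an extension $E'$ of $E_S$, in which $E_S$ is algebraically closed, such that $S^{red}_{E'}$ is constant.
\end{enumerate}
\end{lm}

\begin{proof}
The image of $\Gamma_{E'}$ in $\Gamma_E$ is $\Gamma_{E_1}$, so $M(S_{E'})=\Gal(E_S/E_S\cap E_1)$. This gives (i). It also gives (ii), since a constant group has trivial monodromy.

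The isomorphisms from $L_E$ to $S^{red}$ form a torsor under $\Aut(L)$. Its geometric component containing $\varphi$ is defined over $E_S$. This component is a torsor under the connected group $\Int(L^0)$, hence a geometrically irreducible $E_S$-variety. Its function field satisfies (iii).
\end{proof}

\subsection{Admissible groups.}\label{ext}

We call a group $S$ over $E$ \emph{admissible} if
$$\cf(\pi_0(S))\subset\{\Alt_5\}\qquad\text{and}\qquad\cf(M(S))\subset\W.$$
This depends only on $S^{red}$. By Lemma \ref{mon}, if $E$ is algebraically closed in $E'$, then $S$ is admissible if and only if $S_{E'}$ is.

\begin{lm}
Let $1\to S'\to S\to S''\to1$ be an exact sequence of groups over $E$. Then $S$ is admissible if and only if $S'$ and $S''$ are admissible.
\end{lm}

\begin{proof}
The sequence $\pi_0(S')\to\pi_0(S)\to\pi_0(S'')\to1$ is exact. The kernel of its first map is a finite normal subgroup of the connected group $S^0/S'^0$, so it is abelian. Hence $\cf(\pi_0(S))=\cf(\pi_0(S'))\cup\cf(\pi_0(S''))$. We prove the same formula for $M$.

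We have $R_u(S')=S'\cap R_u(S)$, and $R_u(S)$ maps onto $R_u(S'')$. So we may assume that the three groups are reductive. Choose $\varphi$ as in subsection \ref{mon}. Then $\varphi^{-1}(S'_{\overline E})=L'_{\overline E}$ for a normal subgroup $L'$ of $L$. Put $L''=L/L'$. The automorphisms $\varphi^{-1}\circ{}^\gamma\varphi$ preserve $L'$, and they induce $\rho_{S'}(\gamma)$ and $\rho_{S''}(\gamma)$. We get a homomorphism
$$f:M(S)\longrightarrow M(S')\times M(S'')$$
whose two components are surjective.

Let $\sigma\in\Aut(L)$ represent an element of $\ker f$. Multiplying $\sigma$ by an element of $\Int(L^0)$, we make it trivial on $L''$. Its restriction to $L'$ still lies in $\Int(L'^0)$, because $L^0$ is connected. Multiplying by a conjugation from $L'^0$, we make $\sigma$ trivial on $L'$ too. Then $\sigma(x)=c(x)x$ with $c(x)$ in the centre of $L'$, and any two automorphisms of this kind commute. Thus $\ker f$ is abelian.

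The image of $f$ is an extension of $M(S'')$ by a normal subgroup of $M(S')$, and it maps onto $M(S')$. Therefore $\cf(M(S))=\cf(M(S'))\cup\cf(M(S''))$.
\end{proof}

\subsection{First examples.}\label{small}

We call $S$ \emph{small} if the following two conditions hold over $\overline E$.
\begin{itemize}
\item The group $(S^{red})^0$ has at most four simple factors, and its centre has dimension at most two.
\item The group $\pi_0(S)$ is solvable of order dividing $900$, or is isomorphic to $\Sym_5$.
\end{itemize}

\begin{lm}
The following groups are admissible: base changes of normal subgroups of connected complex groups, subgroups of one-dimensional tori, and small groups.
\end{lm}

\begin{proof}
A group of the first kind is constant, and its component group is abelian. A group of the second kind is a torus of dimension one or a cyclic group, so its automorphism group is abelian.

For a small group, Lemma \ref{ext} reduces us to four cases. For a connected semisimple group with at most four simple factors, $M$ embeds in the automorphism group of the Dynkin diagram, which is solvable. For a torus of dimension at most two, $M$ is a finite subgroup of $GL_2(\mathbb Z)$, hence solvable. For $\Sym_5$, it is a subgroup of $\Aut(\Sym_5)=\Sym_5$. Finally a solvable group of order dividing $2^23^25^2$ has a characteristic series with factors $(\mathbb Z/p)^r$, where $p\le5$ and $r\le2$. For such a factor $M$ embeds in $GL_2(\mathbb F_p)$, so $\cf(M)\subset\{\Alt_5\}$.
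\end{proof}

\section{Modules with a linear section.}

In this section $G$ is a connected complex group. By Lemmas \ref{ext} and \ref{small}, dividing $G$ by a normal subgroup which acts trivially does not affect the admissibility of a generic stabilizer. We use this without comment.

\subsection{Scalars and Grassmannians.}\label{scalars}

\begin{lm}
Let $A$ be a non-zero $G$-module.
\begin{enumerate}
\item[(i)] $\St(G,A)$ is admissible if and only if $\St(G,\mathbb P(A))$ is. In particular this depends only on the image of $G$ in $PGL(A)$.
\item[(ii)] For $1\le k\le\dim A$, the group $\St(G\times GL_k,A\otimes\C^k)$ is admissible if and only if $\St(G,\Gr_k(A))$ is.
\end{enumerate}
\end{lm}

\begin{proof}
Over $\C(A)$, the group $\St(G,\mathbb P(A))$ acts on the generic line by a character whose kernel is $\St(G,A)$. Lemmas \ref{ext} and \ref{small} give (i). A general point of $A\otimes\C^k$ is a $k$-dimensional subspace of $A$ together with a basis, and $GL_k$ permutes the bases simply transitively. So the first group in (ii) is the base change of the second along a purely transcendental extension.
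\end{proof}

\subsection{Sections.}\label{sections}

\begin{lm}
Let $B$ be a subspace of a $G$-module $V$, let $N\subset G$ be a closed subgroup preserving $B$, and let $Z$ be the kernel of the action of $N$ on $B$. Assume that $G\times^NB\to V$ is birational, and that general points of $B$ have stabilizer $Z$ in $N$. If $\pi_0(Z)$ is solvable and $\cf(\pi_0(N))\subset\W$, then $\St(G,V)$ is admissible.
\end{lm}

\begin{proof}
Put $S=\St(G,V)$ and $E'=\C(G\times B)$. The group $N$ acts freely on $G\times B$, and $\C(V)=E'^N$. Over $E'$ the generic point of $V$ is $g\cdot b$, where $(g,b)$ is the generic point of $G\times B$. Its stabilizer is $gZg^{-1}$, which is constant. Hence $\pi_0(S)\simeq\pi_0(Z)$.

The algebraic closure of $E'^N$ in $E'$ is $E'^{N^0}$, a Galois extension with group $\pi_0(N)$. By Lemma \ref{mon}\,(ii), $M(S)$ is a quotient of $\pi_0(N)$.
\end{proof}

\subsection{Graded Lie algebras.}\label{graded}

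Let $\theta$ be an automorphism of finite order of a connected semisimple group $H$. Put $G=(H^\theta)^0$, and let $V=\mathfrak h_1$ be the component of degree one in the associated cyclic grading of the Lie algebra of $H$. By \cite{Vi}, the Cartan subspaces $\mathfrak c$ of $V$ are conjugate under $G$, every semisimple element of $V$ lies in one of them, and the little Weyl group $W=N_G(\mathfrak c)/Z_G(\mathfrak c)$ is finite. We need two situations.

(a) \emph{Symmetric pairs}, where $\theta^2=1$. This includes the adjoint modules. General elements of $V$ are semisimple, $\pi_0(Z_G(\mathfrak c))$ is abelian, and $W$ is the Weyl group of the restricted root system \cite{KR}.

(b) \emph{Three stable gradings} \cite{RLYG}, \cite{Vi}, listed below with $G$ given up to isogeny.
$$\begin{array}{c|c|c|c|c|c}
H&\text{order of }\theta&G&V&W&\cf(W)\\ \hline
E_6&3&SL_3^3&\C^3\otimes\C^3\otimes\C^3&G_{25}&\emptyset\\
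E_8&3&SL_9&\Lambda^3\C^9&G_{32}&\{PSp_4(3)\}\\
E_8&4&Spin_{10}\times SL_4&\C^{16}\otimes\C^4&G_{31}&\{\Alt_6\}
\end{array}$$
Here general elements of $V$ are regular semisimple in $\mathfrak h$. So $Z_G(\mathfrak c)$ lies in a torus of $H$ and is abelian.

\begin{prop}
In situations {\rm(a)} and {\rm(b)}, $\St(G,V)$ is admissible.
\end{prop}

\begin{proof}
A general $c\in\mathfrak c$ has the same centralizer in $\mathfrak h$ as $\mathfrak c$. By maximality, $\mathfrak c$ is then the only Cartan subspace containing $c$. As general elements of $V$ are semisimple, the map $G\times^N\mathfrak c\to V$ is birational for $N=N_G(\mathfrak c)$. The finite group $W$ acts faithfully on $\mathfrak c$, so the stabilizer of $c$ in $N$ is $Z_G(\mathfrak c)$. The group $\pi_0(N)$ is an extension of $W$ by the abelian group $\pi_0(Z_G(\mathfrak c))$. Lemma \ref{sections} applies.
\end{proof}

\subsection{Pencils.}\label{pencils}

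\begin{prop}
Let $n\ge2$ and let $(G,A)$ be one of
$$(GL_n,S^2\C^n),\qquad(GL_{2n},\Lambda^2\C^{2n}),\qquad(GL_n\times GL_n,\C^n\otimes\C^n).$$
Then $\St(G,\Gr_2(A))$ is admissible.
\end{prop}

\begin{proof}
Let $B\subset A\oplus A$ consist of the pairs of diagonal matrices, or in the second case of block diagonal matrices with blocks of size two. Let $N$ be respectively $\mathbb G_m\wr\Sym_n$, $GL_2\wr\Sym_n$ and $\mathbb G_m^2\wr\Sym_n$. The determinant, or Pfaffian, of a general pencil has $n$ distinct zeros on $\mathbb P^1$. Such a pencil can be brought into $B$, and the element of $G$ which does this is unique up to $N$. A general point of $B$ has stabilizer $\mu_2^n$, $SL_2^n$ or $\mathbb G_m^n$ respectively, and this group acts trivially on $B$. Since $\pi_0(N)=\Sym_n$, Lemma \ref{sections} shows that $\St(G,A\oplus A)$ is admissible.

Over $\C(A\oplus A)$, the group $\St(G,\Gr_2(A))$ acts on the generic plane of $A$ with kernel $\St(G,A\oplus A)$. Let $Q\subset GL_2$ be the image. The image of $Q$ in $PGL_2$ preserves $n$ general points of $\mathbb P^1$. For $n\ge3$ it has order dividing $6$ or $4$. For $n=2$ it has a normal subgroup of index at most two inside a one-dimensional torus. Lemmas \ref{ext} and \ref{small} complete the proof.
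\end{proof}

\section{Simple groups.}

\subsection{The classification.}\label{tables}

Let $G$ be a simple group, $V$ a non-trivial irreducible $G$-module, and $1\le k\le\frac12\dim V$. Let $C$ be the stabilizer of a general point of $\Gr_k(V)$ in the adjoint group of $G$. Guralnick and Lawther \cite[Tables 1.1--1.6]{GL} list all cases where $C\neq1$, together with the group $C$. We use only the following consequence of their rows for characteristic zero. Modules are given up to graph automorphisms, with Bourbaki's numbering.

\begin{thm}[Guralnick--Lawther]
Either $C$ is small in the sense of subsection \ref{small}, or one of the following holds.
\begin{enumerate}
\item $k=1$, and $V$ is an adjoint module, the module $S^2_0\C^n$ of $SO_n$, the module $\Lambda^2_0\C^{2n}$ of $Sp_{2n}$, or one of $(A_7,\omega_4)$, $(C_4,\omega_4)$, $(D_8,\omega_8)$.
\item $k=2$, and $V$ is one of $(A_5,\omega_3)$, $(C_3,\omega_3)$, $(D_6,\omega_6)$, $(E_7,\omega_7)$.
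\item $k=1$ and $V=(A_8,\omega_3)$, or $k=4$ and $V=(D_5,\omega_5)$.
\item $k=2$, and $V$ is the module $S^2\C^n$ of $SL_n$ or the module $\Lambda^2\C^{2n}$ of $SL_{2n}$.
\end{enumerate}
\end{thm}

\subsection{Grassmannians of irreducible modules.}\label{simple}

\begin{prop}
Let $G$ be simple, $V$ a non-trivial irreducible $G$-module and $1\le k<\dim V$. Then $\St(G,\Gr_k(V))$ is admissible.
\end{prop}

\begin{proof}
Replacing $V$ by $V^*$ and $k$ by $\dim V-k$ if necessary, we may apply Theorem \ref{tables}. If $C$ is small, Lemma \ref{small} applies. In case (4) we use Proposition \ref{pencils}. In the other cases, Lemma \ref{scalars} reduces us to the module $V\otimes\C^k$ of $G\times SL_k$. In cases (1) and (2) this is the isotropy module of a symmetric pair, and in case (3) it appears in the table of subsection \ref{graded}. Proposition \ref{graded} applies.
\end{proof}

\section{Tensor products.}

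\subsection{Products of general linear groups.}\label{tensors}

\begin{prop}
Let $t\ge3$ and $2\le d_1\le\dots\le d_t\le\frac12d_1\cdots d_{t-1}$. The generic stabilizer of $\prod GL_{d_i}$ on $V=\C^{d_1}\otimes\dots\otimes\C^{d_t}$ is admissible.
\end{prop}

\begin{proof}
The formats $(2,k,k)$ are covered by Proposition \ref{pencils} and Lemma \ref{scalars}. The formats $(3,3,3)$ and $(2,2,2,2)$ are covered by Proposition \ref{graded}, the second through the symmetric pair $(SO_8,SO_4\times SO_4)$. We exclude these from now on.

Put $n=\dim V$, $D=d_1\cdots d_{t-1}$ and $q=d_1\cdots d_{t-2}$. We have $q\ge t$, since $t=3$ and $d_1=2$ would force $d_2=d_3$. The function $s\mapsto Ds-s^2$ is strictly increasing for $s\le D/2$. Hence
$$n-d_t^2\ \ge\ Dd_{t-1}-d_{t-1}^2\ =\ (q-1)d_{t-1}^2\ \ge\ (t-1)d_{t-1}^2\ \ge\ \sum_{i<t}d_i^2 .$$
Equality throughout requires that all $d_i$ be equal and that $q=t$. This happens only for $(3,3,3)$ and $(2,2,2,2)$. So the numbers $w_i=2d_i^2/n$ satisfy
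\begin{equation}\label{weights}
w_i\le1,\qquad w:=\sum_iw_i<2 .
\end{equation}

We show that the generic stabilizer of $\prod PGL_{d_i}$ on $\mathbb P(V)$ has trivial reductive quotient. This suffices by Lemma \ref{scalars}. Otherwise there is a prime $p$ such that every general line is fixed by an element of order $p$. Such elements form finitely many conjugacy classes. So there are matrices $x_i$ with $x_i^p=1$, not all scalar, and an eigenspace $V'$ of $x=x_1\otimes\dots\otimes x_t$, such that the translates of $V'$ are dense in $V$.

Identify the $p$-th roots of unity with $\mathbb Z/p$. Let $\mu_i$ be the probability measure on $\mathbb Z/p$ given by the eigenvalues of $x_i$, and put $a_i=1-\|\mu_i\|^2$, with the $\ell^2$ norm. The conjugacy class of $x_i$ has dimension $d_i^2a_i$. Also $\dim V'=nP$, where $P$ is a value of the convolution $\mu_1*\dots*\mu_t$. Density gives $n\le nP+\sum d_i^2a_i$, that is,
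$$2(1-P)\le\sum_lw_la_l .$$
Convolution with a probability measure does not increase the $\ell^2$ norm. So for $i\ne j$ the Cauchy--Schwarz inequality gives
$$P\le\|\mu_i\|\,\|\mu_j\|\le1-\tfrac12(a_i+a_j).$$
Choose $i$ and $j$ so that $a_i\ge a_j\ge a_l$ for all $l\neq i,j$. Then
$$a_i+a_j\ \le\ \sum_lw_la_l\ \le\ w_i(a_i-a_j)+wa_j\ \le\ a_i-a_j+wa_j .$$
By (\ref{weights}), $a_j=0$. Thus $x_i$ is the only non-scalar factor of $x$. Every tensor in $V'$, viewed as a linear map on $(\C^{d_i})^*$, then has rank less than $d_i$. A general tensor has rank $d_i$, because $d_i\le n/d_i$. This contradicts density.
\end{proof}

\subsection{Conjugacy classes.}\label{classes}

We call a subgroup of $SL_d$ \emph{classical} if it is $SL_d$, or is conjugate to $SO_d$ or $Sp_d$. We write $x^K$ for the conjugacy class of $x$ under $K$.

\begin{lm}
Let $K\subset SL_d$ be connected, semisimple, irreducible and not classical. If $x\in K$ is semisimple and not scalar, then $2\dim x^K<\dim x^{GL_d}$.
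\end{lm}

\begin{proof}
Put $V=\C^d$ and take a maximal torus of $K$ containing $x$. Then $\dim x^K$ is the number of roots $\alpha$ with $\alpha(x)\ne1$, and it is positive. Similarly $\dim x^{GL_d}$ is the number of weights $\nu$ of $\End V$ with $\nu(x)\neq1$, counted with multiplicity. The multiplicity of a root $\alpha$ in $\End V$ is $\sum_\mu\dim V_\mu\dim V_{\mu+\alpha}$. This is at least the rank of the root vector $e_\alpha$ on $V$. So the lemma holds if all these ranks are at least three.

Suppose that some $e_\alpha$ has rank at most two. Write $V=V_1\otimes V_2$, where the simple factor $K_1$ with root $\alpha$ acts on $V_1$ and the other factors act on $V_2$. A long root vector of $K_1$ lies in the closure of every non-zero nilpotent orbit of $K_1$, so we may assume that $\alpha$ is long. Its non-trivial Jordan blocks on $V_1$ have sizes $(2)$, $(2,2)$ or $(3)$.

In the last case $\alpha^\vee$ has only even weights on $V_1$. Then no root pairs to $1$ with $\alpha^\vee$, so $K_1$ has rank one and acts as $SO_3$. In the first two cases $V_1$ has Dynkin index $1$ or $2$. By \cite{Dy}, index $1$ means that $K_1$ acts as $SL_m$ or $Sp_m$. Index $2$ means that it acts as $SO_m$, as $Spin_7\subset SO_8$ or as $G_2\subset SO_7$. The rank of $e_\alpha$ on $V$ is $\dim V_2$ times its rank on $V_1$. Hence $\dim V_2\le2$, and the index is $1$ when $\dim V_2=2$. Since $K$ is not classical and $Sp_m\otimes SL_2$ is orthogonal, two cases remain.

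\emph{First case: $K=SL_m\otimes SL_2$ with $m\ge3$.} Write $x=y\otimes z$. The root vectors of $SL_m$ have rank $2$ and those of $SL_2$ have rank $m$. So the count above gives a strict inequality if $z$ is not scalar. If $z$ is scalar, then $\dim x^{GL_d}=4\dim x^K$.

\emph{Second case: $K\subsetneq SO_d$.} Let $m_\zeta$ be the multiplicity of the eigenvalue $\zeta$ of $x$. The fixed space of $x$ in $\mathfrak{so}_d=\Lambda^2V$ has dimension $\frac12(\sum m_\zeta^2-m_1-m_{-1})$. Therefore
$$2\dim x^{SO_d}=\dim x^{GL_d}-(d-m_1-m_{-1})\le\dim x^{GL_d}.$$
It remains to exclude $\dim x^K=\dim x^{SO_d}$. That would mean that $x$ acts trivially on $\mathfrak{so}_d/\mathfrak k$. The kernel of the action of $K$ on this space would be a non-central normal subgroup, and its Lie algebra would be a non-zero proper ideal of $\mathfrak{so}_d$. This forces $d=4$. But $SO_4$ has no proper connected irreducible subgroup.
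\end{proof}

\subsection{Square matrices.}\label{square}

\begin{prop}
Let $K_1,K_2\subset SL_d$ be connected, semisimple, irreducible and not classical. Then $\St(K_1\times K_2,\C^d\otimes\C^d)$ is admissible.
\end{prop}

\begin{proof}
Replacing $K_2$ by its contragredient, we identify $\C^d\otimes\C^d$ with the space of matrices. Let $\overline K_i$ be the image of $K_i$ in $PGL_d$. The stabilizer of $g\in PGL_d$ in $\overline K_1\times\overline K_2$ is isomorphic to $\overline K_1\cap g\overline K_2g^{-1}$.

Fix a prime $p$, and elements $x_i\in\overline K_i$ of order $p$ which are conjugate in $PGL_d$. The set of $g$ which conjugate some element of $x_2^{K_2}$ into $x_1^{K_1}$ has dimension at most
$$\dim x_1^{K_1}+\dim x_2^{K_2}+\dim PGL_d-\dim x_1^{PGL_d}.$$
By Lemma \ref{classes} this is less than $\dim PGL_d$. There are finitely many classes of order $p$, so a general $g$ is fixed by no element of order $p$. Hence the generic stabilizer on $PGL_d$ has trivial reductive quotient, and Lemma \ref{scalars} applies.
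\end{proof}

\section{The main theorem.}

For $n\ge0$, we consider the following statement.
\begin{itemize}
\item[$(P_n)$] For every field $E$, every admissible group $K$ over $E$, and every action of $K$ by affine transformations on an $n$-dimensional affine space $X$ over $E$, the group $\St(K,X)$ is admissible.
\end{itemize}
The statement $(P_0)$ is trivial. In subsections \ref{reduction} and \ref{irreducible} we fix $n\ge1$ and assume $(P_m)$ for all $m<n$.

\subsection{Reduction to irreducible complex modules.}\label{reduction}

\begin{lm}
Suppose that $\St(G,V)$ is admissible whenever $G$ is a connected reductive complex group and $V$ is an irreducible $G$-module of dimension $n$. Then $(P_n)$ holds.
\end{lm}

\begin{proof}
Let $K$ and $X$ be as in $(P_n)$, and let $V$ be the $K$-module of translations of $X$.

\emph{Step 1: submodules.} Suppose that $V$ has a non-zero proper submodule $V'$. The base and the generic fibre of $X\to X/V'$ are affine spaces of dimension less than $n$. Then $\St(K,X)$ is admissible by (\ref{trans}) and two applications of the induction hypothesis.

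\emph{Step 2: the unipotent radical.} Now let $V$ be irreducible. Then $U=R_u(K)$ acts trivially on $V$, so it acts on $X$ by translations. These translations form a submodule of $V$, which is $V$ or $0$.

If it is $V$, then $U$ is transitive on $X$. So $\St(K,X)$ maps onto $K^{red}_{E(X)}$ with unipotent kernel, and it is admissible. If it is $0$, we may replace $K$ by $K^{red}$. A reductive group acting by affine transformations has a fixed point. It therefore remains to treat a reductive admissible group $K$ acting linearly on an $n$-dimensional space $V$. We no longer assume that $V$ is irreducible.

\emph{Step 3: components.} The group $\St(K^0,V)$ is normal in $\St(K,V)$, and the quotient $Q$ is a subgroup of $(K/K^0)_{E(V)}$. Hence $\cf(\pi_0(Q))\subset\{\Alt_5\}$. The group $\Gamma_{E(V)}$ maps onto $\Gamma_E$, so its image in $\Aut(\pi_0(K))$ is the whole of $M(K/K^0)$. This image preserves $Q(\overline{E(V)})$, and $M(Q)$ is a quotient of it. Thus $Q$ is admissible. By Lemma \ref{ext} we may assume that $K$ is connected.

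\emph{Step 4: untwisting.} Put $S=\St(K,V)$ and $E_1=E_K$. By Lemma \ref{mon}\,(iii), there is an extension $E_2$ of $E_1$, in which $E_1$ is algebraically closed, such that $K_{E_2}\simeq G_{E_2}$ with $G$ a connected reductive complex group. Every $G_{E_2}$-module is defined over $\C$, so $V_{E_2}\simeq V_0\otimes E_2$ for a complex $G$-module $V_0$. Put $S_0=\St(G,V_0)$. This group is admissible, by Step 1 if $V_0$ is reducible and by hypothesis otherwise.

The groups $S$ and $S_0$ become isomorphic over $E_2(V)=E_2(V_0)$. Both $E_1(V)$ and $\C(V_0)$ are algebraically closed in this field. Therefore
$$\pi_0(S)\simeq\pi_0(S_0)\qquad\text{and}\qquad M(S_{E_1(V)})\simeq M(S_0).$$
The extension $E_1(V)/E(V)$ is Galois with group $M(K)$. By Lemma \ref{mon}\,(i), $M(S)$ is an extension of a quotient of $M(K)$ by $M(S_0)$. Hence $S$ is admissible.
\end{proof}

\subsection{Irreducible modules.}\label{irreducible}

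\begin{prop}
Let $G$ be a connected reductive complex group and $V$ an irreducible $G$-module of dimension $n$. Then $\St(G,V)$ is admissible.
\end{prop}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(\star)$] Let $V=A\otimes B$, where connected complex groups $K$ and $K'$ act on $A$ and $B$ respectively, and $k=\dim B<\dim A$. If $\St(K,\Gr_k(A))$ is admissible, then so is $\St(K\times K',V)$.
\end{itemize}
To see this, send $v\in V$ to the image of $v:B^*\to A$. This is a dominant map $V\dashrightarrow\Gr_k(A)$. Its generic fibre is open in the vector space $\xi\otimes B$, where $\xi$ is the generic $k$-plane. The admissible group $\St(K,\Gr_k(A))\times K'$ acts linearly on this space, whose dimension is $k^2<n$. So $(\star)$ follows from (\ref{trans}) and $(P_{k^2})$.

By Lemma \ref{scalars}\,(i), we may assume that
$$V=V_1\otimes\dots\otimes V_t,\qquad G=G_1\times\dots\times G_t,$$
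where each $G_i\subset SL(V_i)$ is simple and irreducible. Put $d_i=\dim V_i$ and assume that $2\le d_1\le\dots\le d_t$. The case $t=0$ is trivial, and the case $t=1$ is Proposition \ref{simple} with $k=1$. Let $t\ge2$, and put
$$V'=V_1\otimes\dots\otimes V_{t-1},\qquad D=\dim V'.$$

\emph{Case $d_t>D$.} We apply $(\star)$ with $A=V_t$ and $B=V'$, and use Proposition \ref{simple}.

\emph{Case $d_t=D$.} Put $d=D$, and let $K_1,K_2\subset SL_d$ be the groups acting on $V'$ and on $V_t$. If neither is classical, Proposition \ref{square} applies. Otherwise, as the rest of this case is symmetric in $K_1$ and $K_2$, we may assume that $K_2$ is classical. If $K_2=SL_d$, we use Lemma \ref{scalars} with $k=d$, for which the Grassmannian is a point.

If $K_2$ is $SO_d$ or $Sp_d$, contraction with the invariant form gives a dominant $K_1$-equivariant map $f:V\to A$, where $A$ is $S^2V'$ or $\Lambda^2V'$ respectively. The fibre through an invertible $v$ is a free orbit of $O_d$ or $Sp_d$. An element of $K_1\times O_d$ fixing $v$ lies in $K_1\times SO_d$, because $K_1\subset SL_d$. So $\St(K_1\times K_2,V)$ is the base change of $\St(K_1,A)$ to $\C(V)$. The latter group is admissible because $\dim A<n$. The generic fibre of $f$ has at most two geometric components, so the algebraic closure of $\C(A)$ in $\C(V)$ is Galois of degree at most two. We conclude by Lemma \ref{mon}\,(i).

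\emph{Case $d_t<D$.} Then $t\ge3$, and $d_i<n/d_i$ for every $i$. Apply Lemma \ref{scalars}\,(ii) and then $(\star)$, with $B=V_i$ and $A=\bigotimes_{j\neq i}V_j$. They show that it is enough to prove the proposition after replacing $G_i$ by $GL(V_i)$. Doing this for each $i$ in turn, we may assume that $G=\prod GL(V_i)$.

If $d_t\le D/2$, Proposition \ref{tensors} applies. If $d_t>D/2$, put $K=\prod_{i<t}GL(V_i)$. We have $\Gr_{d_t}(V')\simeq\Gr_{D-d_t}(V'^*)$. Two applications of Lemma \ref{scalars}\,(ii) reduce us to the module $V'^*\otimes\C^{D-d_t}$ of $K\times GL_{D-d_t}$. Its dimension is less than $n$, so the induction hypothesis applies.
\end{proof}

\subsection{Conclusion of the induction.}\label{main}

Lemma \ref{reduction} and Proposition \ref{irreducible} give $(P_n)$ for every $n$.

\begin{thm}
Let an admissible group $K$ over a field $E$ act by affine transformations on an affine space $X$ over $E$. Then $\St(K,X)$ is admissible. In particular, if $G$ is a connected complex group and $V$ is any $G$-module, then
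$$\cf\bigl(M(\St(G,V))\bigr)\subset\W\qquad\text{and}\qquad\cf(\pi_0(G_v))\subset\{\Alt_5\}$$
for general $v\in V$.
\end{thm}

\subsection{Sharpness.}\label{sharp}

For the adjoint module of a simple group, the generic stabilizer is the generic maximal torus. Its monodromy group is the Weyl group. Types $A_{n-1}$, $E_6$, $E_7$ and $E_8$ give all members of $\W$. The generic stabilizer of $PGL_5$ on $\Gr_4(\Lambda^2\C^5)$ is $\Sym_5$ \cite{GL}. So $\Alt_5$ is a factor of the component group for the module $\Lambda^2\C^5\otimes\C^4$ of $SL_5\times GL_4$.

Linearity of the action is essential, since any finite subgroup $\Gamma$ of $G$ is the generic stabilizer on $G/\Gamma$. Characteristic zero is essential too, since the finite groups $PSL_n(q)$ are generic stabilizers of irreducible modules in positive characteristic \cite[Table 1.1]{GL}.

\subsection{Torsion of abelian varieties.}\label{abelian}

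Let $G$ be a connected complex group, $V$ a $G$-module, and $F=\C(V)^G$. Let $A$ be an abelian variety of dimension $g\ge1$ over $F$, and let $p$ be a prime. We say that $V$ \emph{carries} $A[p]$ if $A[p]_{\C(V)}$ is a subquotient of the finite group scheme of components of $\St(G,V)$. This holds in particular when the generic stabilizer is $A[m]$ for some multiple $m$ of $p$, as in the usual orbit parametrizations of $m$-Selmer groups.

\begin{cor}
Suppose that $V$ carries $A[p]$, and let $\Gamma$ be the image of $\Gamma_F$ in $\Aut(A[p](\overline F))$. Then $\cf(\Gamma)\subset\W$. If $\Gamma=Sp_{2g}(\mathbb F_p)$, then $(g,p)$ is one of
$$(1,2),\quad(1,3),\quad(1,5),\quad(2,2),\quad(2,3),\quad(3,2).$$
\end{cor}

\begin{proof}
Since $G$ is connected, $F$ is algebraically closed in $\C(V)$. So $\Gamma$ is also the image of $\Gamma_{\C(V)}$. It is therefore a quotient of $M(\St(G,V))$, and Theorem \ref{main} gives $\cf(\Gamma)\subset\W$. The group $PSp_{2g}(p)$ is simple except for $(g,p)=(1,2)$, $(1,3)$ and $(2,2)$. When it is simple, it belongs to $\W$ only for $PSp_2(5)\simeq\Alt_5$, $PSp_4(3)$ and $Sp_6(2)$.
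\end{proof}

The six pairs are realized, in the order listed, by the following known parametrizations: binary quartics, ternary cubics, $\C^5\otimes\Lambda^2\C^5$, $S^2_0\C^6$, $\Lambda^3\C^9$ and $\Lambda^4\C^8$. All six come from graded Lie algebras, see \cite[Table 1]{LR} and the papers cited there.

A family with the full monodromy of the moduli space of curves of genus $g$ has $\Gamma=Sp_{2g}(\mathbb F_p)$ for all $p$. The family of all hyperelliptic curves of genus $g$ has this property for odd $p$ \cite{AC}. Hence no module of any connected group carries the $2$-torsion of the Jacobians in the first family for $g\ge4$. Likewise none carries the $3$-torsion in either family for $g\ge3$, or the $5$-torsion for $g\ge2$.

\end{document}
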